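\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\lk}{lk}

\begin{document}
\title[Band sums with the same $0$-surgery]
{Band sums with the same $0$-surgery and the Akbulut-Kirby conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Tagami showed, assuming the slice-ribbon conjecture, that knots with the same
$0$-surgery can fail to be concordant for every choice of orientations.
Yasui removed the assumption.
We give a short unconditional proof, which uses one pair of pants and the
slice-Bennequin inequality.
It also shows that the $4$-genera of such knots can be arbitrarily far apart.
\end{abstract}

\maketitle

\section{Introduction}
According to the slice-ribbon conjecture \cite{Fox}, every knot which bounds a smooth
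disk in $B^4$ is a ribbon knot.
Abe and Tagami \cite{AT} found that this is incompatible with a conjecture of Akbulut and
Kirby \cite[Problem 1.19]{Kirby}.
Since a knot need not be concordant to its reverse \cite{Livingston},
they considered the latter in the following form.

\begin{conj}[{\cite[Conjecture 1.5]{AT}}]\label{conj:AK}
Two knots in $S^3$ with the same $0$-surgery can be oriented so that they are concordant.
\end{conj}

\begin{thm}[{\cite[Theorem 1.6]{AT}}]\label{thm:AT}
The slice-ribbon conjecture implies that Conjecture~\ref{conj:AK} fails.
\end{thm}

Their proof combines Osoinach's annulus twist \cite{Osoinach},
Gabai's theorem that the $0$-surgery detects fiberedness,
a calculation of Jones polynomials, and Miyazaki's theorem on ribbon fibered knots.

Yasui \cite{Yasui} then disproved Conjecture~\ref{conj:AK} outright.
He identified two $0$-surgeries by Kirby calculus on a family of corks, and separated the
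$4$-genera by Legendrian diagrams and the adjunction inequality for Stein manifolds.
Counterexamples which even share their $0$-trace were given by Miller and
Piccirillo \cite{MillerP}, using Heegaard Floer $d$-invariants, and by
Piccirillo \cite{Piccirillo}, using a computer calculation of Khovanov homology.
In the examples of \cite{Yasui} and \cite{Piccirillo}, the $4$-genera differ by one.

The purpose of this paper is to give a short proof of the following stronger form of
Theorem~\ref{thm:AT}.

\begin{thm}\label{thm:main}
For every integer $p\ge 3$, there are knots $K_0$ and $K_1$ in $S^3$ whose $0$-surgeries are
orientation-preservingly diffeomorphic and whose $4$-genera satisfy
\[ g_4(K_0)\le 1 \quad\text{and}\quad g_4(K_1)\ge p-1. \]
In particular, Conjecture~\ref{conj:AK} is false, whether or not the slice-ribbon
conjecture holds.
\end{thm}

Here is the idea.
Take two unknots $A$ and $B$ with linking number zero, and join them by any band to get a
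knot $J$.
Parallel copies of $A$ and $B$ become isotopic after $0$-surgery on $J$.
So a full twist along the first and a full twist along the second turn $J$ into two knots
with the same $0$-surgery.
It remains to find a link in which $A$ and $B$ play very different roles, and the
Whitehead link with one component cabled will do.
Both genus estimates are made on links before the band is attached.
For this reason we need no sequence of Kirby moves, and no diagram of $K_0$ or $K_1$.
The only non-elementary input is Rudolph's slice-Bennequin inequality \cite{Rudolph},
which is applied to one closed braid.

Several ideas are borrowed.
Capping off a pair of pants in the $0$-surgery is Osoinach's idea \cite{Osoinach}.
In his setting the two curves cobound an annulus in $S^3$ and are surgered together,
whereas ours are surgered one at a time.
Our twisting lemma is also close to, and was suggested by, the special RBG links of
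Manolescu and Piccirillo \cite{ManolescuP} with unknotted component $R$
(see also \cite{Nakamura}).
Separating $4$-genera by a Bennequin-type bound for a satellite is the strategy of
Cochran, Franklin, Hedden and Horn \cite{CFHH} and of Yasui.
Cabling was used to magnify the effect of a single twist by Ince \cite{Ince} and
McCoy \cite{McCoy}.
What we add is the reduction to a two-component link with an arbitrary band,
and the choice of that link.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:obs} two comments on it.
Appendix A states Rudolph's inequality, and Appendix B proves the twisting lemma.

\medskip
\noindent
\textbf{Notations.}
Manifolds and maps are smooth, and $\cong$ means orientation-preserving diffeomorphism.
We write $M_K(0)$ for the $0$-surgery on a knot $K\subset S^3$, and $g_4(K)$ for the least
genus of a compact connected oriented surface in $B^4$ bounded by $K$.
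Band sums of oriented links respect the orientations.
The $(p,q)$-cable of a knot runs $p$ times along its Seifert longitude and $q$ times along
its meridian.
The positive generators of the braid group are $\sigma_1,\sigma_2,\ldots$.
Once a sign $\varepsilon=\pm1$ is fixed, the \emph{twist along} an unknot $c$ means
$\varepsilon$-surgery on $c$.
It gives $S^3$ again, and $X^c$ denotes the image of a subset $X$ of the exterior of $c$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We use Rudolph's inequality (Theorem~\ref{thm:Rudolph}) and the twisting lemma
(Lemma~\ref{lem:twist}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The knots.}
Let $U$ be the unknot, drawn as the closure of the $2$-braid $\sigma_1^{-1}\sigma_1\sigma_1$.
Let $B$ be a crossing circle for the negative crossing.
Thus $B$ bounds a small disk $D$ beside the crossing, which meets $U$ in two points of
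opposite sign.
Fix $\varepsilon$ so that the twist along $B$ changes this crossing.
It then turns $U$ into the trefoil $T$, the closure of $\sigma_1^3$.

Let $V$ be a thin tubular neighborhood of $U$, and let $A\subset\operatorname{int}V$ be the
$(p,1)$-cable of $U$.
Then $A$ and $B$ are unknots, and $\lk(A,B)=p\lk(U,B)=0$.
Let $J$ be any band sum of $A$ and $B$.
Take close $0$-framed parallels $a$ of $A$ and $b$ of $B$ as in Appendix B, and put
\[ K_0=J^a, \qquad K_1=J^b. \]
Lemma~\ref{lem:twist} gives $M_{K_0}(0)\cong M_{K_1}(0)$.
The band misses $a$ and $b$, so $K_0$ is a band sum of the link $A^a\cup B^a$, and $K_1$ is a
band sum of the link $A^b\cup B^b$.

\medskip
\emph{The upper bound.}
As $a$ is a $0$-framed parallel of the unknot $A$, there is a disk $\Delta$ bounded by $A$
and disjoint from $a$.
Next, remove the two disks $D\cap V$ from $D$ and join the new boundary circles by an annulus
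in $\partial V$.
The two intersections have opposite signs, so the result is an orientable surface $F$ of
genus one bounded by $B$.
It misses $A\cup a\subset \operatorname{int}V$.

Both surfaces survive the twist along $a$, and $F^a\cap A^a=\emptyset$.
Hence, in a collar $S^3\times[0,2]$ of $\partial B^4=S^3\times\{0\}$, the surfaces
\[
\bigl(B^a\times[0,1]\bigr)\cup \bigl(F^a\times\{1\}\bigr)
\quad\text{and}\quad
\bigl(A^a\times[0,2]\bigr)\cup \bigl(\Delta^a\times\{2\}\bigr)
\]
are disjoint.
Joining them by the band gives a genus one surface bounded by $K_0$.
Thus $g_4(K_0)\le 1$.

\medskip
\emph{The lower bound.}
Since $b$ is parallel to $B$, the twist along $b$ takes $U\cup B$ to $T\cup B$.
Since $\lk(U,b)=0$, it takes the Seifert longitude of $U$ to that of $T$.
Therefore $A^b\cup B^b=C\cup B$, where $C$ is the $(p,1)$-cable of $T$.
We write this link as a closed braid.

In the closed braid diagram of $T$, the circle $B$ is a thin oval beside a crossing.
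One long side passes over both strands, and the other passes under both.
One of these sides runs in the braid direction, and the other runs against it.
Keeping the latter side above (respectively, below) the whole diagram, swing it across the
braid axis, as in the proof of Alexander's theorem.
This isotopy does not move $T$ or $C$, and it makes $B$ a closed $1$-braid.

Now replace each strand of $T$ by $p$ parallel strands.
This produces $3p^2$ positive crossings among them, and gives the $(p,3p)$-cable of $T$,
because the diagram of $T$ has writhe $3$.
Inserting $(\sigma_1\cdots\sigma_{p-1})^{1-3p}$ into one bundle of $p$ strands gives $C$.
The component $B$ has no self-crossings, and the signs of its crossings with $C$ add up to
$2\lk(C,B)=0$.
So $C\cup B$ is the closure of a braid with $2p+1$ strands and exponent sum
\[ 3p^2+(p-1)(1-3p)=4p-1. \]

Take a surface of genus $g=g_4(K_1)$ in $B^4$ bounded by $K_1$.
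Attaching the saddle which undoes the band sum, we get a connected oriented surface of Euler
characteristic $-2g$ bounded by $C\cup B$.
By Theorem~\ref{thm:Rudolph},
\[ -2g\le (2p+1)-(4p-1), \]
that is, $g_4(K_1)\ge p-1$.

\medskip
As $p\ge3$, we have $g_4(K_0)<g_4(K_1)$.
The $4$-genus is a concordance invariant and does not depend on the orientation of the knot.
Hence no choice of orientations makes $K_0$ and $K_1$ concordant.
\end{proof}

\section{Observations on the proof}\label{sec:obs}

\begin{rem}
Gauge theory can be avoided.
For knots, Theorem~\ref{thm:Rudolph} has a combinatorial proof through Rasmussen's invariant
\cite{Plamenevskaya, Rasmussen, Shumakovitch}, and this case is enough for us.
Indeed, insert one positive crossing between $B$ and an adjacent strand of $C$ in the braid
above.
The closure is now a knot, the exponent sum is $4p$, and the surface acquires one more
saddle.
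We obtain $-2g-1\le (2p+1)-4p$, which is the same bound.
\end{rem}

\begin{rem}
The knots which Abe and Tagami used to prove Theorem~\ref{thm:AT} are fibered, because their
ribbon obstruction requires it.
We do not claim that our knots are fibered, and our argument says nothing about the
concordance of their particular pair.
\end{rem}

\section{Appendix A: Rudolph's inequality for closed braids}
Rudolph deduced the following from the work of Kronheimer and Mrowka on the Milnor
conjecture.

\begin{thm}[Slice-Bennequin inequality \cite{Rudolph}]\label{thm:Rudolph}
Let the oriented link $L\subset S^3$ be the closure of a braid with $n$ strands and exponent
sum $e$.
If $S\subset B^4$ is a smoothly embedded compact oriented surface without closed components
and $\partial S=L$, then
\[ \chi(S)\le n-e. \]
\end{thm}

\section{Appendix B: Twists and band sums}
Fix $\varepsilon=\pm1$.
The twist along an unknot $c$ puts one full twist into everything that passes through a
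disk bounded by $c$ (see \cite[Chapter 9]{Rolfsen}).
If $K$ is a knot with $\lk(K,c)=0$, then its Seifert longitude is null-homologous in the
exterior of $K\cup c$.
So the twist takes it to the Seifert longitude of $K^c$.

Let $A\cup B$ be an oriented link, and let $J$ be the band sum of $A$ and $B$ along a band
$\beta$.
Attach thin disjoint $0$-framed annuli $R_A$ and $R_B$ along $A$ and $B$.
We let them point away from $\beta$ at its ends, so that they meet $\beta$ only in its
attaching arcs.
Write $\partial R_A=A\cup a$ and $\partial R_B=B\cup b$.

\begin{lem}\label{lem:twist}
If $A$ and $B$ are unknots and $\lk(A,B)=0$, then
\[ M_{J^a}(0)\cong M_{J^b}(0). \]
\end{lem}

\begin{proof}
The surface $\Sigma=R_A\cup\beta\cup R_B$ is an embedded pair of pants with boundary
$a\cup b\cup J$.
These three curves have pairwise linking numbers zero:
we have $\lk(a,b)=\lk(A,B)=0$ and $\lk(J,a)=\lk(A,a)+\lk(B,a)=0$, and likewise $\lk(J,b)=0$.
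If one of the three curves is pushed into $\Sigma$, the push-off cobounds a subsurface with
the other two, so it has linking number zero with the original curve.
Thus $\Sigma$ induces the Seifert framing on each of $a$, $b$ and $J$.

In $M_J(0)$, a meridian disk of the surgery torus therefore caps off $\Sigma$ along $J$.
This gives an embedded annulus between $a$ and $b$ which induces their Seifert framings.
Sliding along it, we see that $a$ and $b$ are isotopic in $M_J(0)$ as unoriented framed
knots.
So the $\varepsilon$-surgeries on $a$ and on $b$ in $M_J(0)$ give the same oriented manifold.

Now do the $\varepsilon$-surgery first and the surgery on $J$ second.
Since $\lk(J,a)=\lk(J,b)=0$, the framing of $J$ remains the Seifert framing.
The two manifolds are thus $M_{J^a}(0)$ and $M_{J^b}(0)$.
\end{proof}

\end{document}
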